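\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Tverberg plus minus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg's theorem, sign conditions, general position}
\subjclass[2020]{Primary 52A35, secondary 52A37}

\begin{abstract}
We give a short, self-contained proof of a theorem of B\'ar\'any and Sober\'on: for $0\le k\le r-1$, any $(r-1)(d+1)+1$ generic points in $\R^d$ can be split into $r$ parts whose affine hulls meet in a single point, with exactly $k$ negative coefficients in the $r$ affine combinations that express this point. A greedy procedure gives the partition, and one count of parameters gives uniqueness and the strict signs. Neither Tverberg's theorem (the case $k=0$) nor the colourful Carath\'eodory theorem is assumed.
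\end{abstract}

\maketitle

\section{Introduction and main result}\label{introd}

Fix integers $d\ge 1$ and $r\ge 2$, put $n=(r-1)(d+1)+1$, and write $[r]=\{1,\ldots,r\}$. Throughout, $A\subset\R^d$ is a set of $n$ points whose $dn$ coordinates are algebraically independent over $\Q$. For a partition of $A$ into sets $A_1,\ldots,A_r$, the points $z\in\bigcap_{j=1}^r\aff A_j$ are described by the linear system
\begin{equation}\label{aff}
\sum_{x\in A_j}\al(x)x=z \quad\mbox{ and }\quad \sum_{x\in A_j}\al(x)=1 \quad\mbox{ for all } j\in[r],
\end{equation}
in the unknowns $z$ and $\al(x)$, $x\in A$. Call the partition {\sl proper} if each part has between $1$ and $d+1$ elements.

Tverberg's theorem \cite{tv} provides a partition for which no $\al(x)$ is negative. B\'ar\'any and Sober\'on \cite{BS} showed that one may ask for a few negative coefficients instead.

\begin{theorem}[Tverberg plus minus]\label{th:pm}
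For every $k\in\{0,1,\ldots,r-1\}$ there is a proper partition of $A$ into $r$ parts such that \eqref{aff} has a unique solution, and in this solution exactly $k$ of the $\al(x)$ are negative.
\end{theorem}

They also showed that the positions of the negative coefficients can be prescribed. We prove their result in this stronger form, which combines Theorems 1.3 and 3.1 of \cite{BS}.

\begin{theorem}\label{th:M}
Assume $M\subset A$ satisfies $\conv M\cap\conv(A\setminus M)=\emptyset$. Then there is a proper partition of $A$ into $r$ parts such that \eqref{aff} has a unique solution, no $\al(x)$ is zero, and the set $\{x\in A:\al(x)<0\}$ is either $M$ or $A\setminus M$. If $|M|\le r-1$, then this set is $M$.
\end{theorem}

Theorem~\ref{th:pm} follows by taking for $M$ the $k$ points with the largest first coordinates. When $n$ is even, the same choice settles $k=n/2$, which is Corollary 3.1 of \cite{BS}.

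The proof in \cite{BS} finds the partition by Sarkaria's tensor construction \cite{sark,BarOnn} and the colourful Carath\'eodory theorem \cite{bar82}. General position is treated separately, by a block determinant, an explicit configuration on which it does not vanish, and an exchange argument for partitions that are not proper. Blagojevi\'c and Ziegler \cite{BZ} deduce the case $|M|\le r-1$, with weak inequalities, from Tverberg's theorem by a projective transformation, and refer to \cite{BS} for uniqueness and strict signs. Their reduction, together with a short proof of Tverberg's theorem such as Roudneff's \cite{Rou} (see also \cite{survey}), is the simplest earlier route that we know. Kolpakov \cite{Kol} obtains generalisations by longer arguments, based on optimisation and on moving the points.

Our proof quotes no theorem of convexity and needs no projective transformation, tensor or determinant. In Section~\ref{sec:sums} we make $r$ weighted sums of vectors equal by repeating two elementary steps, and in Section~\ref{sec:proof} we read off Theorem~\ref{th:M}. All that is needed from general position is the following fact, proved in Section~\ref{sec:prop} by counting parameters. Here $(x,1)\in\R^{d+1}$ is $x$ with a last coordinate $1$ added.

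\begin{prop}\label{nonzero}
Assume $A_1,\ldots,A_r$ is any partition of $A$, and that real numbers $\al(x)$, $x\in A$, and a nonzero vector $y\in\R^{d+1}$ satisfy
\begin{equation}\label{hom}
\sum_{x\in A_j}\al(x)(x,1)=y\quad\mbox{ for all } j\in[r].
\end{equation}
Then every $\al(x)$ is nonzero, and so is the last coordinate of $y$.
\end{prop}

\section{Equal sums}\label{sec:sums}

The next lemma is the linear form of Tverberg's theorem. The statement is known; it is what Sarkaria's argument establishes in \cite{BS}. We prove it directly.

\begin{lemma}\label{sums}
Assume $b_1,\ldots,b_n\in\R^{d+1}$ are arbitrary vectors. Then there are a partition of $[n]$ into (possibly empty) sets $I_1,\ldots,I_r$ and weights $w_1,\ldots,w_n\ge0$, not all zero, such that the $r$ sums $y_j=\sum_{i\in I_j}w_ib_i$ are equal.
\end{lemma}

{\bf Proof.} We may assume $\|b_i\|\le1$ for all $i$. For any partition and any non-negative weights, define the {\sl total weight} and the {\sl imbalance} by
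\[
W=\sum_{i=1}^n w_i \quad\mbox{ and }\quad Q=\sum_{1\le j<h\le r}\|y_j-y_h\|^2 .
\]
Suppose the lemma fails. Then, for each of the finitely many partitions, $Q$ is positive on the compact simplex $W=1$. By homogeneity there is a $\delta>0$ such that $Q\ge\delta W^2$ always holds. Start with any partition and zero weights, and repeat the following two steps.

\medskip
{\bf Step 1:} free a vector. For the current partition, $y_1=\ldots=y_r$ is a system of $(r-1)(d+1)<n$ homogeneous linear equations in the weights. So it has a nonzero solution $c\in\R^n$, and changing its sign if necessary we have $c_1+\ldots+c_n\ge0$. Some entry of $c$ is negative, since the lemma fails. Replace $w$ by $w+tc$, with the largest $t\ge0$ that keeps the weights non-negative. Now $w_i=0$ for some $i$. The total weight has not decreased, and $Q$ is unchanged because all the $y_j$ have moved by the same vector.

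\medskip
{\bf Step 2:} place it greedily. Choose $j$ with $\langle y_j,b_i\rangle$ smallest, move $i$ to $I_j$, and set $w_i=1$. As $w_i$ was zero, the only effect on the sums is that $y_j$ becomes $y_j+b_i$. For every $h\ne j$,
\[
\|y_j+b_i-y_h\|^2-\|y_j-y_h\|^2=2\langle y_j-y_h,b_i\rangle+\|b_i\|^2\le 1.
\]
So $W$ grows by $1$, and $Q$ grows by at most $r-1$.

\medskip
After $N$ rounds $W\ge N$ and $Q\le(r-1)N$. For large $N$ this contradicts $Q\ge\delta W^2$.\qed

\medskip
{\bf Remark.} Freeing one vector and then choosing it anew is the idea of B\'ar\'any's proof of the colourful Carath\'eodory theorem \cite{bar82} and of the algorithms in \cite{BarOnn}, and Step 1 is the usual elimination step behind Carath\'eodory's theorem. Up to a constant factor, $Q$ is the squared length of Sarkaria's tensor sum; Roudneff \cite{Rou} also works with a sum of squared distances. Those proofs analyse a nearest point. Here the total weight is allowed to grow, so that no nearest point or supporting hyperplane is needed. The final comparison of $N$ with $N^2$ is borrowed from the perceptron argument \cite{Nov}.

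\section{Proof of Theorem~\ref{th:M}}\label{sec:proof}

The choice of signs below, and the way the two conditions on $M$ are used, come from \cite{BS}.

\medskip
{\bf Proof.} Set $\eps(x)=-1$ for $x\in M$ and $\eps(x)=1$ for $x\in A\setminus M$. Apply Lemma~\ref{sums} to the $n$ vectors $\eps(x)(x,1)$. We get a partition $A_1,\ldots,A_r$ and weights $w(x)\ge0$, not all zero, such that $\al(x)=\eps(x)w(x)$ satisfies \eqref{hom} for some $y$.

If $y=0$, then adding the $r$ equations gives
\[
\sum_{x\in M}w(x)(x,1)=\sum_{x\in A\setminus M}w(x)(x,1).
\]
The last coordinate on each side is half of the total weight, and dividing by it produces a point of $\conv M\cap\conv(A\setminus M)$. Hence $y\ne0$.

By Proposition~\ref{nonzero}, every $w(x)$ is positive and the last coordinate $\ga$ of $y$ is nonzero. Dividing \eqref{hom} by $\ga$ gives a solution of \eqref{aff}. Its coefficients $\eps(x)w(x)/\ga$ are negative exactly on $M$ if $\ga>0$, and exactly on $A\setminus M$ if $\ga<0$. When $|M|\le r-1$, some $A_j$ misses $M$, so $\ga=\sum_{x\in A_j}w(x)$ is not negative and the first alternative holds.

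Two distinct solutions of \eqref{aff} would differ in some $\al(x)$, and the line through them would contain a solution with $\al(x)=0$. This contradicts Proposition~\ref{nonzero} with $y=(z,1)$, so the solution is unique. Consequently each $A_j$ is affinely independent, since adding an affine dependence of $A_j$ to the coefficients would give a second solution. Also $A_j\ne\emptyset$, as its coefficients sum to $1$. Thus the partition is proper.\qed

\medskip
{\bf Remark.} For $|M|\le r-1$, the inequality $\ga>0$ does not need Proposition~\ref{nonzero}: the part that misses $M$ expresses $y\ne0$ as a non-negative combination of vectors $(x,1)$. So the same proof gives the version in \cite{BZ}, with arbitrary points and weak inequalities.

\section{Proof of Proposition~\ref{nonzero}}\label{sec:prop}

We use the basic fact that a field generated over $\Q$ by $s$ numbers contains at most $s$ algebraically independent numbers. It has been applied to general position questions before, for instance by Bogatyi and Valov \cite{BV}.

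\medskip
{\bf Proof.} Rescale $\al$ and $y$ together so that one coordinate of $y$ equals $1$. Since $y\ne0$, each $A_j$ contains a point $p_j$ with $\al(p_j)\ne0$. Make a list of
\begin{itemize}
\item the other $d$ coordinates of $y$, and
\item the $d$ coordinates of $x$ and the number $\al(x)$, for each point $x\in A\setminus\{p_1,\ldots,p_r\}$.
\end{itemize}
As $n-r=(r-1)d$, the list has $d+(r-1)d(d+1)=dn$ entries. Let $K$ be the field they generate over $\Q$. The $j$th equation in \eqref{hom} shows that $\al(p_j)(p_j,1)\in K^{d+1}$, and dividing by the last coordinate gives $p_j\in K^d$. So $K$ contains all $dn$ coordinates of the points of $A$, and cannot be generated by fewer than $dn$ numbers. Hence no entry of the list is zero. Every $\al(x)$, and every coordinate of $y$, is either on the list or was chosen to be nonzero.\qed

\begin{thebibliography}{99}

\bibitem{bar82} I. B\'ar\'any, A generalization of Carath\'eodory's theorem, {\it Discrete Math.} {\bf 40} (1982), 141--152.

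\bibitem{BarOnn} I. B\'ar\'any and S. Onn, Colourful linear programming and its relatives, {\it Math. Oper. Res.} {\bf 22} (1997), 550--567.

\bibitem{BS} I. B\'ar\'any and P. Sober\'on, Tverberg plus minus, {\it Discrete Comput. Geom.} {\bf 60} (2018), 588--598; arXiv:1612.05630.

\bibitem{survey} I. B\'ar\'any and P. Sober\'on, Tverberg's theorem is 50 years old: a survey, {\it Bull. Amer. Math. Soc.} {\bf 55} (2018), 459--492.

\bibitem{BZ} P. V. M. Blagojevi\'c and G. M. Ziegler, Plus minus analogues for affine Tverberg type results, arXiv:1905.07715 (2019).

\bibitem{BV} S. Bogatyi and V. Valov, Roberts' type embeddings and conversion of the transversal Tverberg's theorem, arXiv:math/0503131 (2005).

\bibitem{Kol} E. Kolpakov, The conic Tverberg plus minus, arXiv:2611.21868 (2026).

\bibitem{Nov} A. B. J. Novikoff, On convergence proofs on perceptrons, in: {\it Proc. Sympos. Mathematical Theory of Automata} (New York, 1962), 615--622.

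\bibitem{Rou} J.-P. Roudneff, Partitions of points into simplices with $k$-dimensional intersection. I. The conic Tverberg's theorem, {\it European J. Combin.} {\bf 22} (2001), 733--743.

\bibitem{sark} K. S. Sarkaria, Tverberg's theorem via number fields, {\it Israel J. Math.} {\bf 79} (1992), 317--320.

\bibitem{tv} H. Tverberg, A generalization of Radon's theorem, {\it J. London Math. Soc.} {\bf 41} (1966), 123--128.

\end{thebibliography}

\end{document}
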